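# One inequality for subgraph probabilities in random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larkin, McKay and Tian bounded the probability that a uniform random graph with given degrees and forbidden edges contains, or avoids, a given set of edges. They analyse a 2-switching to bound an edge probability from above, and a 3-switching to bound it from below. We show that the second analysis is unnecessary. One short double count gives an inequality that contains the upper bound as a special case and yields the lower bound when summed over pairs of vertices. This recovers their bounds at full strength, for graphs and for bipartite graphs, and slightly sharpens the lower bound for graphs.

## 1. The theorem

Graphs are simple, have a fixed finite vertex set $W$, and are identified with their edge sets. We write $\Gamma_F(w)$ for the set of neighbours of $w$ in $F$, and $[t]_k=t(t-1)\cdots(t-k+1)$. For $c\in\mathbb Z^W$ put $|c|=\sum_w c_w$. The unit vector at $w$ is $\mathbf 1_w$, and vectors are compared entrywise.

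Fix a degree sequence $d$ with $|d|=2m>0$. Let $H,L$ be disjoint graphs with degree sequences $h,l$, where $h\le d$ and $|H|<m$. Let $\mathcal G_d(H,L)$ be the set of graphs with degree sequence $d$ that contain $H$ and have no edge in $L$. Any set that we sample from is assumed to be nonempty. Define:

- $N=2(m-|H|)$.
- $D(t)$ is the sum of the $t$ largest entries of $d-h$, or of all of them if $t\ge |W|$. It is extended linearly between integers $t\ge0$.
- $\alpha_w$ is the mean of the $\max\{d_w-h_w,1\}$ largest entries of $d+l$.

The slopes of $D$ are the entries of $d-h$ in nonincreasing order, followed by $0$. So $D$ is nondecreasing and concave, and has slope at least $1$ until it reaches the value $N$.

To a triple $(H,L,uv)$ with $uv\notin H\cup L$ we attach the numbers

$$
r=\frac{(d_u-h_u)(d_v-h_v)}{N},\qquad
f=1-\frac{D(d_u+l_u)+D(d_v+l_v)}{N},\qquad
g=1-\frac{D(\alpha_u+2)+D(\alpha_v+2)}{N}.
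$$

**Theorem 1** (Larkin, McKay and Tian [3, Lemma 4.2, Theorems 4.3 and 4.5]). *Each inequality below holds provided that the values of $f$ or $g$ occurring in that inequality are positive.*

**(a)** *If $G$ is uniform on $\mathcal G_d(H,L)$ and $uv\notin H\cup L$, then*

$$
\frac{rg}{1+rg}\ \le\ \mathbb P(uv\in G)\ \le\ \frac{r}{r+f}.
$$

*In (b) and (c), let $G$ be uniform on $\mathcal G_d(\emptyset,L)$. Let $X=\{e_1,\dots,e_k\}$ be a nonempty graph disjoint from $L$, and put $X_i=\{e_1,\dots,e_i\}$.*

**(b)** *Suppose that $\deg_X\le d$ and $k<m$. Let $r_i,f_i,g_i$ be attached to $(X_{i-1},L,e_i)$. Then*

$$
\Pi\,\prod_{i=1}^k\frac{g_i}{\phi}\ \le\ \mathbb P(X\subseteq G)\ \le\ \Pi\,\prod_{i=1}^k\frac1{f_i},
$$

*where*

$$
\Pi=\frac{\prod_w[d_w]_{\deg_X(w)}}{2^k[m]_k},\qquad
\phi=1+\frac{\frac1k\sum_{uv\in X}d_ud_v}{2(m-k)}.
$$

**(c)** *Let $r_i,f_i,g_i$ be attached to $(\emptyset,L\cup X_{i-1},e_i)$. Then*

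$$
\Phi\,\prod_{i=1}^k f_i\ \le\ \mathbb P(X\cap G=\emptyset)\ \le\ \Phi\,\prod_{i=1}^k\frac1{g_i},
\qquad\text{where}\quad
\Phi=\prod_{uv\in X}\Bigl(1+\frac{d_ud_v}{2m}\Bigr)^{-1}.
$$

The two assumptions in (b) only ensure that everything is defined. If $\deg_X\not\le d$, then $\mathbb P(X\subseteq G)=\Pi=0$. If $\deg_X\le d$ and $k=m$, then $f_k,g_k\le0$ and nothing is asserted.

## 2. Previous work and what is new

McKay [5] proved bounds of this type with a switching on two edges. Gao and Ohapkin [2] reached more degree sequences with a switching on three edges, which goes back to McKay and Wormald [6]. Larkin, McKay and Tian [3] obtained Theorem 1, which has smaller error terms, by using both. We know of no other proof of it.

Their proof defines forward and backward 2-switchings and 3-switchings and estimates the number of each. It treats sixteen exceptional configurations, using versions of $D$ that omit prescribed sets of vertices. The bipartite case needs four more estimates and ten more configurations.

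**What is new** is that the lower bound follows from the same inequality as the upper bound. Deleting $uv$ from a graph that contains it leaves $u$ and $v$ each one edge short of the sequence $d$. Deleting edges $ux$ and $vy$ from a graph that avoids $uv$ leaves $x$ and $y$ short in the same way, relative to $d-\mathbf 1_u-\mathbf 1_v$. One inequality (Lemma 2) handles both situations, because it allows $x$ and $y$ to be equal, adjacent, or joined by a forbidden edge.

In the language of [3], both switchings factor through one simpler move, so the 3-switching never has to be defined or counted. The exceptional configurations and the modified functions $D$ disappear. The proof is self-contained, and it also gives:

- Theorem 1 with $D(\alpha_w)+1$ in place of $D(\alpha_w+2)$, a slight sharpening;
- the bipartite bounds of [3], after a small change in the lemma (Section 4);
- a second lower bound, which is asymptotically sharp in some cases where that of Theorem 1 is not (Section 5).

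The move in Lemma 2 is McKay's 2-switching with one edge left out. Such moves are familiar from work on the stability of degree sequences, for example [1]. Comparing the numbers of graphs with neighbouring degree sequences is the viewpoint of Liebenau and Wormald [4]. The use of Jensen's inequality for $D$, and the routine passage from (a) to (b) and (c), follow [3].

## 3. Proof of Theorem 1

Deleting $H$ is a bijection from $\mathcal G_d(H,L)$ to $\mathcal G_{d-h}(\emptyset,L\cup H)$. This change of parameters preserves $d-h$ and $d+l$, and hence $r,f,g$. So in proving (a) we may assume that $H=\emptyset$ and $N=|d|$.

For $c\in\mathbb Z^W$, let $Z(c)$ be the number of graphs with degree sequence $c$ and no edge in $L\cup\{uv\}$. Put

$$
A=Z(d-\mathbf 1_u-\mathbf 1_v),\qquad B=Z(d),\qquad \delta_w=D(d_w+l_w).
$$

Exactly $A$ graphs in $\mathcal G_d(\emptyset,L)$ contain $uv$, and exactly $B$ do not. Thus $\mathbb P(uv\in G)=A/(A+B)$, and (a) amounts to

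$$
fA\le rB\qquad\text{and}\qquad rgB\le A. \tag{1}
$$

### The inequality

**Lemma 2.** *Let $c\le d$. Let $x,y$ be vertices, possibly equal, such that $\{x,y\}$ is equal to or disjoint from $\{u,v\}$. Then*

$$
\bigl(|c|-\delta_x-\delta_y\bigr)\,Z(c-\mathbf 1_x-\mathbf 1_y)\ \le\ d_xd_y\,Z(c).
$$

*Proof.* Let $F$ be a graph counted by $Z(c-\mathbf 1_x-\mathbf 1_y)$. For $w\in\{x,y\}$ put $U_w=\{w\}\cup\Gamma_{F\cup L}(w)$. Since $\deg_F\le d$ and $\deg_F(w)\le d_w-1$, the set $U_w$ has at most $d_w+l_w$ vertices, and their degrees in $F$ sum to at most $\delta_w-1$. So, of the $|c|-2$ ordered pairs $(a,b)$ with $ab\in F$, at least $|c|-\delta_x-\delta_y$ satisfy $a\notin U_x$ and $b\notin U_y$.

For such a pair we have $a,b\notin\{x,y\}$, because $a=y$ would put $b$ in $U_y$, and $b=x$ would put $a$ in $U_x$. Hence $xa$ and $yb$ are distinct edges outside $F\cup L$. Neither is $uv$, since each has exactly one end in $\{x,y\}$. Therefore

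$$
F'=F-ab+xa+yb
$$

is counted by $Z(c)$. The triple $(F',a,b)$ determines $F$. For each $F'$ there are at most $d_xd_y$ choices of $a\in\Gamma_{F'}(x)$ and $b\in\Gamma_{F'}(y)$. ∎

### The upper bound in (a)

Take $c=d$ and $(x,y)=(u,v)$. Lemma 2 reads $NfA\le d_ud_vB$, which is $fA\le rB$.

### The lower bound in (a)

We may assume that $r>0$ and $g>0$. Let $B_{xy}$ be the number of graphs counted by $B$ in which $x$ is a neighbour of $u$ and $y$ is a neighbour of $v$. Take $c=d-\mathbf 1_u-\mathbf 1_v$, so that $Z(c)=A$.

If $B_{xy}>0$, then $x,y\notin\{u,v\}$, and deleting $ux$ and $vy$ shows that $B_{xy}\le Z(c-\mathbf 1_x-\mathbf 1_y)$. So Lemma 2 gives

$$
(N-2-\delta_x-\delta_y)\,B_{xy}\ \le\ d_xd_y\,A\qquad\text{for all }x,y\in W, \tag{2}
$$

the inequality being trivial when its left side is not positive. Sum over $x$ and $y$. With $G$ ranging over the graphs counted by $B$, we obtain

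$$
\sum_G\ \sum_{x\in\Gamma_G(u)}\ \sum_{y\in\Gamma_G(v)}(N-2-\delta_x-\delta_y)\ \le\ N^2A .
$$

In each $G$, the mean of $d_x+l_x$ over the $d_u$ neighbours $x$ of $u$ is at most $\alpha_u$. As $D$ is concave and nondecreasing, the mean of $\delta_x=D(d_x+l_x)$ is at most $D(\alpha_u)$. Likewise the mean of $\delta_y$ is at most $D(\alpha_v)$. Hence

$$
d_ud_v\bigl(N-2-D(\alpha_u)-D(\alpha_v)\bigr)B\ \le\ N^2A. \tag{3}
$$

This is slightly stronger than we need. Indeed, $g>0$ implies $D(\alpha_w+2)<N$ for $w=u,v$. Since $D$ has slope at least $1$ until it reaches $N$, we get $D(\alpha_w)+2\le D(\alpha_w+2)$. So the bracket in (3) exceeds $Ng$, and $rgB\le A$. This proves (1), and hence (a).

### Parts (b) and (c)

We multiply conditional probabilities, using $f_i,g_i\le1$. For (b), part (a) gives

$$
\frac{r_ig_i}{1+r_i}\ \le\ \mathbb P(e_i\in G\mid X_{i-1}\subseteq G)\ \le\ \frac{r_i}{f_i},
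$$

and $\prod_i r_i=\Pi$. If $e_i=uv$, then $0<r_i\le d_ud_v/(2(m-k))$. So the numbers $1+r_i$ have mean at most $\phi$, and the AM–GM inequality gives $\prod_i(1+r_i)\le\phi^k$. This proves (b).

For (c), part (a) gives

$$
\frac{f_i}{1+r_i}\le\frac{f_i}{r_i+f_i}\ \le\ \mathbb P(e_i\notin G\mid X_{i-1}\cap G=\emptyset)\ \le\ \frac1{1+r_ig_i}\le\frac1{(1+r_i)g_i},
$$

and $\prod_i(1+r_i)^{-1}=\Phi$. This proves (c).

Conditioning events of probability zero cause no difficulty. If one occurs, the probability being estimated is zero and the upper bound is trivial. Under the hypotheses of a lower bound, every factor is positive, so by induction none occurs. ∎

## 4. Bipartite graphs

Now let $W=S\sqcup T$, and require every edge of every graph to join $S$ to $T$. Thus $d$ sums to $m$ on each side. We adapt the notation:

- $N=m-|H|$.
- $D_S$ and $D_T$ are defined like $D$, from the entries of $d-h$ on $S$ and on $T$ respectively.
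- $\alpha_w$ uses only the entries of $d+l$ on the side opposite $w$.

For $u\in S$ and $v\in T$, keep the formula for $r$ and put

$$
f=1-\frac{D_T(d_u+l_u)+D_S(d_v+l_v)}{N},\qquad
g=1-\frac{D_S(\alpha_u)+D_T(\alpha_v)}{N}.
$$

These are the functions called $p$ and $q$ in [3].

**Theorem 3** ([3, Lemma 5.3, Theorems 5.4 and 5.6]). *With these definitions, Theorem 1 holds for bipartite graphs, with $2^k$, $2(m-k)$ and $2m$ in $\Pi$, $\phi$ and $\Phi$ replaced by $1$, $m-k$ and $m$ respectively.*

*Proof.* Parts (b) and (c) follow from (a) as before, so it suffices to prove (1) for $H=\emptyset$. Define $Z,A,B,B_{xy}$ as before, counting only bipartite graphs. Put $\delta_w=D_T(d_w+l_w)$ for $w\in S$ and $\delta_w=D_S(d_w+l_w)$ for $w\in T$. Under the hypotheses of Lemma 2, with $x$ and $y$ on opposite sides, we claim that

$$
\bigl(\tfrac12|c|+1-\delta_x-\delta_y\bigr)\,Z(c-\mathbf 1_x-\mathbf 1_y)\ \le\ d_xd_y\,Z(c). \tag{4}
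$$

In the proof of the lemma, use instead

$$
U_x=\{y\}\cup\Gamma_{F\cup L}(x),\qquad U_y=\{x\}\cup\Gamma_{F\cup L}(y).
$$

Each $U_w$ lies on the side opposite $w$, has at most $d_w+l_w$ vertices, and contains a vertex $z$ with $\deg_F(z)<d_z$. So it meets at most $\delta_w-1$ edges of $F$.

Write each of the $\frac12|c|-1$ edges of $F$ as $ab$, with $a$ on the side opposite $x$. At least $\frac12|c|+1-\delta_x-\delta_y$ of them have $a\notin U_x$ and $b\notin U_y$. For these, $a,b\notin\{x,y\}$, so $F-ab+xa+yb$ is again counted by $Z(c)$. Each such graph arises at most $d_xd_y$ times, which proves (4).

Taking $c=d$ and $(x,y)=(u,v)$ in (4) gives $fA\le rB$. Taking $c=d-\mathbf 1_u-\mathbf 1_v$ gives, as in (2),

$$
(N-\delta_x-\delta_y)B_{xy}\le d_xd_yA\qquad(x\in T,\ y\in S).
$$

Summing, and using the concavity and monotonicity of $D_S$ and $D_T$ as in (3), we get

$$
d_ud_v\bigl(N-D_S(\alpha_u)-D_T(\alpha_v)\bigr)B\le N^2A .
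$$

This is $rgB\le A$. ∎

## 5. A second lower bound

This section is not needed for Theorems 1 and 3. Return to the setting of Section 3, with $H=\emptyset$. Since (2) holds for each pair $(x,y)$ separately, we can divide before summing. This replaces the worst possible neighbourhoods of $u$ and $v$ by a degree-weighted average.

**Proposition 4.** *Suppose that $2+2\max_w\delta_w\le(1-\eta)N$ for some $\eta>0$, and put $\bar\delta=\frac1N\sum_w d_w\delta_w$. Then the lower bound in Theorem 1(a) holds with $g$ replaced by*

$$
g'=\Bigl(1+\frac{2+2\bar\delta}{\eta N}\Bigr)^{-1}.
$$

*Proof.* For $t=2+\delta_x+\delta_y$ we have $\frac{N}{N-t}=1+\frac{t}{N-t}\le1+\frac{t}{\eta N}$. So (2) gives

$$
B_{xy}\le\frac{d_xd_y}{N}\Bigl(1+\frac{2+\delta_x+\delta_y}{\eta N}\Bigr)A .
$$

Summing over $x$ and $y$ gives $d_ud_vB\le NA/g'$, that is, $rg'B\le A$. ∎

For example, take $n$ vertices and $L=\emptyset$. Let $d_u=d_v=3$, let one vertex have degree $n/10+O(1)$, chosen to make $|d|$ even, and let all the others have degree $\lfloor\ln n\rfloor$. Then $N\sim n\ln n$. The large vertex has $\delta_w\sim N/10$, and every other vertex has $\delta_w=O(n)$, so $\bar\delta=o(N)$. With $\eta=1/2$, both $f$ and $g'$ tend to $1$, and therefore $\mathbb P(uv\in G)\sim9/N$. Here $\alpha_u=\alpha_v\sim n/30$ and $g\to14/15$, so Theorem 1 alone does not determine the constant.
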